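# How Many Covariates Must Be Selected to Estimate an Average Treatment Effect?

Claude

*Autonomous unpublished manuscript*

**Summary.** We ask how many of $p$ available covariates a data-driven procedure must keep to support uniformly valid, doubly robust inference on an average treatment effect (ATE). Either the propensity score (PS) or the outcome regression follows an $s$-sparse generalized linear model. The other is arbitrary, as is the covariate distribution. When $k$ covariates are selected from $n$ observations, the minimax bias left in a bounded estimating score is shown to be of order
$$\min\Big\{\frac1{\sqrt n},\ s\sqrt{\frac{\log p}{nk}}\Big\}+\frac{s\log p}{n}.$$
Negligible bias therefore requires $k\gg s^2\log p$, although only $s$ covariates enter the correct model, and this many suffice when $s\log p\ll\sqrt n$. If the selected covariates are then measured on $N\gg n$ further subjects, root-$N$ estimation by any method is possible exactly when $k\gtrsim (N/n)s^2\log p$ and $s\log p\lesssim n/\sqrt N$. The upper bounds come from a boosting rule that gives uniformly valid Wald intervals, is locally efficient, and runs in polynomial time under the usual LASSO conditions. The rule must return weights along with covariates: nonparametric adjustment for a selected set has minimax bias of order $\{s\log p/n\}^{1/2}$, which a larger budget does not reduce.

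## 1. Introduction

Electronic medical records (EMR), claims databases and genotyped cohorts offer far more candidate confounders than an analyst can review. The usual response is to let the data choose a short list and to adjust only for that list. The high-dimensional PS algorithm (Schneeweiss et al., 2009), double selection (Belloni et al., 2014) and the outcome-adaptive LASSO (Shortreed and Ertefaie, 2017) all work this way. A short list can be inspected, and it can be collected in later studies when measuring everything is too costly.

Cheng et al. (2020) combine selection with double robustness. Their double-index PS (DiPS) uses the covariates chosen by adaptive LASSO fits of both working models. Its theory rests on the oracle property, with fixed sparsity, fixed signals and $p<n$. They raise the problems of uniform inference, $p\gg n$ and more general sparsity. Behind these lies a basic question. If one correct model involves only $s$ covariates, can a list of about $s$ covariates deliver uniformly valid inference? If not, how long must the list be?

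We show that the answer is of order $s^2\log p$. The lower bound applies to every selection rule, and holds even if the analyst knows which model is correct. The hard case is familiar from EMR data: each of many covariates is a weak proxy for a latent severity that drives treatment. A few of them also affect the outcome, too weakly to be found. Their imbalance can be reduced only by adjusting for many other proxies. The matching upper bound needs no knowledge of which model is correct, no sparsity of least false parameters and no eigenvalue condition.

Earlier work treats the two ends of this problem. When both nuisance functions are approximately sparse, $O(s)$ selected covariates give uniform inference (Belloni et al., 2014; Farrell, 2015). Tan (2020) and Smucler et al. (2019) allow misspecification under sparsity conditions on the limits of the fitted models. At the other end, Athey et al. (2018) and Wang and Shah (2024) need only one sparse model, but compute weights from all $p$ covariates. Gu et al. (2026) and Gu (2026) extend this approach to general learners by balancing differences of functions in the learner's class. We borrow that idea. Our rate with an unlimited budget is the one known from these papers, and what is new is its dependence on $k$. Leeb and Pötscher (2005) explain why oracle properties are not uniform, and Wüthrich and Zhu (2023) bound from below the bias of post-double-LASSO. Choo et al. (2024) search for small adjustment sets among discrete covariates. We know of no earlier determination of the number of covariates that an arbitrary rule must keep.

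Our procedure is a form of multiaccuracy boosting (Trevisan et al., 2009; Hébert-Johnson et al., 2018), which Kim et al. (2022) connected to PS weighting. Ordinary boosting makes few updates but reuses data at a cost. Online versions use data optimally but update at every observation (Okoroafor et al., 2025). We need few updates and optimal use of data at once. We obtain both by playing exponential weights with one block of look-ahead (Freund and Schapire, 1999; Kalai and Vempala, 2005) against gradient descent (Zinkevich, 2003). Section 2 describes the setting and the procedure, Section 3 gives the main results, and Section 4 treats inference. Section 5 contains closing remarks. Full proofs are in the Web Appendices.

## 2. Method

### 2.1 Notations and Problem Setup

An observation is $Z=(Y,T,X)\sim P$, with outcome $Y\in[0,1]$, treatment $T\in\{0,1\}$ and covariates $X\in[-1,1]^p$. Write $\pi_t(x)=P(T=t\mid X=x)$ and $\mu_t(x)=E(Y\mid X=x,T=t)$. For a fixed $\kappa\in(0,1/4]$ we assume
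$$\kappa\le\pi_1(x)\le1-\kappa. \tag{1}$$
Under consistency and no unmeasured confounding given all of $X$, the ATE equals $\Delta=E\{\mu_1(X)-\mu_0(X)\}$.

A *selection rule* with budget $k$ uses a training sample of $n$ independent observations, and possibly random numbers, to return $\widehat S\subseteq\{1,\dots,p\}$ with $|\widehat S|\le k$. An *adjustment rule* also returns a score $\widehat\phi(Y,T,X_{\widehat S})$ with $|\widehat\phi|\le M$, for a fixed $M\ge1+2/\kappa$. The estimate $\widehat\Delta$ is the average of $\widehat\phi$ over $N$ further observations. Writing $P\widehat\phi$ for the mean of the score given the training stage,
$$\widehat\Delta-\Delta=(P\widehat\phi-\Delta)+O_p(N^{-1/2}).$$
We call $P\widehat\phi-\Delta$ the *residual bias*. This setup covers sample-split regression, inverse probability weighting (IPW) and augmented IPW estimators with bounded weights. Their standard justification is that the residual bias is $o_p(n^{-1/2})$ (Chernozhukov et al., 2018).

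The quantities $p,s,k,N$ and $P$ may vary with $n$. For a fixed $\eta\in(0,1)$ we assume
$$p\ge n^{\eta},\qquad k\ge8s. \tag{2}$$
For lower bounds only, we also assume
$$sk\le p^{1-\eta},\qquad s\log p\le\sqrt n. \tag{3}$$
The first part of (3) says that selection discards most covariates. The second is the range in which root-$n$ inference can be expected even without selection (Cai and Guo, 2017). Positive constants $c,C$ depend only on $\kappa,\eta,M$ and, where it appears, the constant $C_0$ of Web Appendix A. All statements are for $n$ exceeding such a constant.

### 2.2 Working Models for Nuisance Functions

Let $\mathcal M_\mu$ and $\mathcal M_\pi$ be the sets of laws satisfying (1) under which, respectively,
$$\mu_t(x)=g_\mu(\beta_{t0}+\beta_t^{\sf T}x)\quad(t=0,1),\qquad\qquad \pi_1(x)=\operatorname{expit}(\alpha_0+\alpha^{\sf T}x).$$
The link $g_\mu$ is logistic or the identity. Each slope vector has at most $s$ nonzero entries, and all coefficients are at most $p$ in absolute value. Nothing else is assumed about $P$.

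It helps to write the two regressions in one form. Fix an arm $t$, and let $I=1(T=t)$ and $c_0=\kappa/2$. Define
$$\nu_\mu=\mu_t,\quad R_\mu=IY,\quad J_\mu=[0,1];\qquad \nu_\pi=c_0/\pi_t,\quad R_\pi=c_0,\quad J_\pi=[c_0,1].$$
We use $w\in\{\mu,\pi\}$ for one working model and $w'$ for the other. Let $\langle u,v\rangle=E\{Iu(X)v(X)\}$, with norm $\|\cdot\|$. Then $\nu_w$ takes values in $J_w$, and for all bounded $h,f$,
$$E[h(X)\{R_w-If(X)\}]=\langle h,\nu_w-f\rangle. \tag{4}$$

The procedure also accepts general working models. Let $\mathcal F_w$ be a finite class of $J_w$-valued functions, each depending on at most $s$ covariates. Let $D\ge\max(\log|\mathcal F_\mu|,\log|\mathcal F_\pi|,\log n)$. We call $\mathcal F_w$ *correct* if one of its members is within $1/n$ of $\nu_w$ on the support of $X$. Discretizing the coefficients in $\mathcal M_\mu$ and $\mathcal M_\pi$ gives such classes with $D\le Cs\log p$ (Web Appendix A).

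### 2.3 Boosted Selection and the Augmented IPW Estimator

Split the training sample into two parts of size $n_1=\lfloor n/2\rfloor$, with empirical means $\mathbb P_1$ and $\mathbb P_2$. Carry out the following steps for each arm and each $w$.

*Step 1: fit, and list the plausible errors.* From the first part, compute a fit $\widehat f_w$ and a symmetric dictionary $\mathcal H_w$. There are two versions, each with tuning constants $\sigma,\Lambda,m$.

- **Version I (general classes).** Let $\widehat f_w$ minimize $\mathbb P_1(If^2-2R_wf)$ over $\mathcal F_w$, and let
$$\mathcal H_w=\{\pm(f-\widehat f_w):\ f\in\mathcal F_w,\ \mathbb P_1(f-\widehat f_w)^2\le K_1D/n\}.$$
Set $\sigma^2=K_2D/n$, $\Lambda=1$ and $m=\min(\lfloor k/(4s)\rfloor,n_1)$.

- **Version II (sparse logistic models).** Let $x^+=(1,x^{\sf T})^{\sf T}$ and $\widehat f_w(x)=\gamma_w(\widehat\vartheta_w^{\sf T}x^+)$. Here $\gamma_w$ is the link for $\nu_w$ and $\widehat\vartheta_w$ is a LASSO-type estimate with at most $s$ nonzero slopes (Web Appendix A). Let
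$$\mathcal H_w=\{\pm\sigma x_j^+\gamma_w'(\widehat\vartheta_w^{\sf T}x^+):\ j=0,\dots,p\}.$$
Set $\sigma^2=K_3\log p/n$, $\Lambda=C_0s$ and $m=\min(\lfloor k/4\rfloor-s+1,n_1)$.

The constants $K_1,K_2,K_3$ are chosen in Lemma 1.

*Step 2: check each fit against the errors of the other.* Compute
$$\Gamma_w=\max_{e\in\Lambda\,\mathrm{conv}(\mathcal H_{w'})}\mathbb P_2\{2e(R_w-I\widehat f_w)-Ie^2\}.$$
If $\Gamma_w\le20\Lambda\sigma^2$, retain $\widetilde f_w=\widehat f_w$.

*Step 3: otherwise, boost.* Take $m$ disjoint blocks of size $q=\lfloor n_1/m\rfloor$ from the second part, and start from $f_1=\widehat f_w$. For $l=1,\dots,m$ let
$$\widehat U_l(h)=\sum_{i\in\text{block }l}h(X_i)\{R_{w,i}-I_if_l(X_i)\},\qquad Q_l(h)\propto\exp\Big\{\tfrac14\sum_{j\le l}\widehat U_j(h)\Big\},\quad h\in\mathcal H_{w'}.$$
Draw $h_l$ from $Q_l$. Let $f_{l+1}$ be $f_l+h_l/(\sigma\sqrt m)$, truncated pointwise to $J_w$. Finally set $\widetilde f_w=m^{-1}\sum_{l=1}^m f_l$.

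The score is $\widehat\phi=\widehat\phi_1-\widehat\phi_0$, where for arm $t$
$$\widehat\phi_t=\widetilde f_\mu(X)+c_0^{-1}I\widetilde f_\pi(X)\{Y-\widetilde f_\mu(X)\}.$$
The weights $\widetilde f_\pi/c_0$ lie in $[1,2/\kappa]$, so $|\widehat\phi|\le M$. Let $\widehat S$ be the set of covariates on which $\widehat\phi$ depends. The four initial fits use at most $4s$ covariates. Each update adds at most $s$ in Version I and at most one in Version II. At most $4(m-1)$ updates enter the score, so $|\widehat S|\le k$.

Direct calculation gives
$$P\widehat\phi_t-E\mu_t(X)=-c_0^{-1}\langle\nu_\mu-\widetilde f_\mu,\ \nu_\pi-\widetilde f_\pi\rangle. \tag{5}$$
This identity explains the design. A correct model passes Step 2 with high probability, so its error stays small. Step 3 makes the error of the wrong model nearly orthogonal to it, without having to make that error small.

## 3. Asymptotic Limits of Selection

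Throughout, let
$$b_k=s\sqrt{\frac{\log p}{nk}}.$$

**Theorem 1.** *Assume (1)–(3), and let $\mathcal P$ be $\mathcal M_\mu$, $\mathcal M_\pi$ or $\mathcal M_\mu\cup\mathcal M_\pi$. Then*
$$\inf\ \sup_{P\in\mathcal P}E|P\widehat\phi-\Delta|\ \asymp\ \min(n^{-1/2},b_k)+\frac{s\log p}{n},$$
*where the infimum is over all adjustment rules with budget $k$. In particular, the residual bias can be made $o(n^{-1/2})$ uniformly over $\mathcal P$ if and only if*
$$k/(s^2\log p)\to\infty\qquad\text{and}\qquad s\log p=o(\sqrt n).$$

*Proof sketch:* The correct model has error $(s\log p/n)^{1/2}$. The budget allows about $k/s$ boosting steps, which reduce the imbalance along any plausible error direction to $(s/k)^{1/2}+(s\log p/n)^{1/2}$. By (5), the bias is the product of these two quantities.

For the lower bound, let every covariate have correlation $\rho\asymp k^{-1/2}$ with a latent cause of treatment. Any $k$ of them then say little about that cause. Let $s$ randomly placed covariates affect the outcome, with coefficients $\tau\asymp(\log p/n)^{1/2}$. Every rule misses them with high probability, and they induce confounding of size $s\tau\rho\asymp b_k$.

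The term $n^{-1/2}$ comes from a rule that bypasses selection. It estimates $\Delta$ from all covariates in the training sample and returns that number as a constant score. Thus, for $k\le s^2\log p$, no bounded score built on the selected covariates improves on the order of error already available from the training sample.

### 3.1 Robustness

The upper bound holds well beyond parametric models.

**Theorem 2.** *Assume (1) and $k\ge8s$.*

*(a) Suppose that for each arm at least one of $\mathcal F_\mu,\mathcal F_\pi$ is correct. Then Version I satisfies*
$$E|P\widehat\phi-\Delta|\le C\Big\{\sqrt{\frac{sD}{nk}}+\frac Dn\Big\}.$$

*(b) Suppose that (2) and Condition (L) of Web Appendix A hold, $g_\mu$ is logistic, and $P\in\mathcal M_\mu\cup\mathcal M_\pi$. Then Version II satisfies $E|P\widehat\phi-\Delta|\le C(b_k+s\log p/n)$. Given the initial estimates, it runs in time polynomial in $n$ and $p$.*

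Part (a) allows arbitrary collinearity, and covers discretized classes of trees or networks whose members each use few covariates. It may require a search over the class. In part (b), Step 2 is an $\ell_1$-constrained least squares problem and Step 3 samples from $2(p+1)$ candidates. The covariates used to prove the lower bound in Theorem 1 have $2s$-sparse eigenvalues bounded above and below. The usual design conditions therefore do not lower the threshold.

### 3.2 Two-Phase Studies

The limit does not depend on estimating $\Delta$ by an average. Suppose the training sample is a pilot study, and a main study records only $(Y,T,X_{\widehat S})$ on $N$ new subjects. Let $\mathcal R(\mathcal P)$ be the minimax value of $E|\widehat\Delta-\Delta|$ over all selection rules with budget $k$ and all functions $\widehat\Delta$ of both samples.

**Theorem 3.** *Under the conditions of Theorem 1, for every $N\ge1$,*
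$$c\Big[\min\{n^{-1/2},\,b_k,\,b_k^{1/2}N^{-1/4}\}+\frac{s\log p}n\Big]\ \le\ \mathcal R(\mathcal P)\ \le\ C\Big(N^{-1/2}+b_k+\frac{s\log p}n\Big).$$
*Consequently, if $N/n\to\infty$, then $\mathcal R(\mathcal P)=O(N^{-1/2})$ if and only if*
$$\frac Nn\,s^2\log p=O(k)\qquad\text{and}\qquad s\log p=O(n/\sqrt N).$$

The length of the list must therefore grow in proportion to the size of the main study.

### 3.3 Adjustment Sets and Weighting

Confounder selection is often described as the search for a valid adjustment set. This means a set $S$ for which
$$\Delta_S=E\{E(Y\mid T=1,X_S)-E(Y\mid T=0,X_S)\}$$
equals $\Delta$. More generally, weights $a_0,a_1$ that are functions of $X_S$ target
$$\Delta(a)=\frac{E(a_1Y\mid T=1)}{E(a_1\mid T=1)}-\frac{E(a_0Y\mid T=0)}{E(a_0\mid T=0)}.$$

**Theorem 4.** *Assume (1)–(3).*

*(a) If $s\ge2$, then over selection rules with budget $k$,*
$$\inf\ \sup_{P\in\mathcal M_\mu\cup\mathcal M_\pi}E|\Delta_{\widehat S}-\Delta|\ \asymp\ \sqrt{\frac{s\log p}{n}}.$$

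*(b) For every selection rule with budget $k$ there is a law $P\in\mathcal M_\mu$ with $\Delta=0$ under which the following holds with probability at least $7/8$: $\Delta(a)\ge c\,b_k$ for all functions $a_0,a_1$ of $X_{\widehat S}$ with values in $[1/M,M]$.*

By part (a), a valid adjustment set cannot be learned to root-$n$ accuracy for any budget allowed by (3), even though the ATE can. The reason is that conditioning flexibly on the selected covariates can create imbalance in the omitted ones. The weights of Section 2.3 avoid this because they are trained against the omitted covariates.

Part (b) holds even for weights chosen with knowledge of $P$. It covers the population DiPS weights, which are inverse probabilities of treatment given two indices in the selected covariates. If a rule keeps $O(s)$ covariates, the target of every such weighting can be off by order $(s\log p/n)^{1/2}$, far more than a standard error. This is compatible with the fixed-signal theory of Cheng et al. (2020), since the hard coefficients shrink with $n$.

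## 4. Inference and Efficiency

Let $\widehat v^2$ be the sample variance of $\widehat\phi$ over the $N$ new observations. Use either Version I with the discretized sparse models, or Version II under the conditions of Theorem 2(b).

**Corollary 1.** *Assume (1) and (2), and that $E\{\operatorname{var}(Y\mid X,T)\}$ is bounded away from zero. Suppose $n,N\to\infty$ and $\sqrt N(b_k+s\log p/n)\to0$. Then $\sqrt N(\widehat\Delta-\Delta)/\widehat v$ converges to the standard normal law uniformly over $\mathcal M_\mu\cup\mathcal M_\pi$. On $\mathcal M_\mu\cap\mathcal M_\pi$, moreover, $|\widehat S|\le4s$ with probability tending to one, and $\widehat\Delta$ is asymptotically linear with the efficient influence function of Hahn (1998).*

For a single data set of size $n_*$, suppose $s\log p=o(\sqrt{n_*})$ and $k/(s^2\log p)\to\infty$. The rate condition then holds with a training fraction $n/n_*$ that tends to zero slowly enough, so splitting costs no first-order efficiency. This gives uniformly valid, doubly robust, locally efficient inference after selection, with $p\gg n_*$ and growing sparsity. The extra covariates are added only when a working model fails its check.

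## 5. Discussion

Uniformly valid inference with one correct $s$-sparse model requires keeping more than order $s^2\log p$ covariates. When both models are correct and $s$-sparse, order $s$ is enough. The gap is the price of leaving one nuisance function unrestricted. The additional covariates need not have any direct effect on the outcome. They are kept because they help to balance confounders that cannot be identified.

Several limits of the analysis should be noted. The procedure uses an upper bound on $s$, its constants are conservative, and we have not studied it numerically. The lower bounds are worst-case over covariate distributions, and fewer covariates may suffice when the covariates are known to be independent. Theorem 4(a) uses a rough PS, whereas Theorems 1, 3 and 4(b) use smooth single-index ones. Finally, Theorem 3 locates the root-$N$ threshold, but does not determine the exact two-phase risk when the budget falls below it.

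## References

Athey, S., Imbens, G. W., and Wager, S. (2018). Approximate residual balancing: debiased inference of average treatment effects in high dimensions. *JRSS B* **80**, 597–623.

Belloni, A., Chernozhukov, V., and Hansen, C. (2014). Inference on treatment effects after selection among high-dimensional controls. *Review of Economic Studies* **81**, 608–650.

Bühlmann, P. and van de Geer, S. (2011). *Statistics for High-Dimensional Data.* Springer.

Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Annals of Statistics* **45**, 615–646.

Cheng, D., Chakrabortty, A., Ananthakrishnan, A. N., and Cai, T. (2020). Estimating average treatment effects with a double-index propensity score. *Biometrics* **76**, 767–777.

Chernozhukov, V., et al. (2018). Double/debiased machine learning for treatment and structural parameters. *Econometrics Journal* **21**, C1–C68.

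Choo, D., Squires, C., Bhattacharyya, A., and Sontag, D. (2024). Probably approximately correct high-dimensional causal effect estimation given a valid adjustment set. arXiv:2411.08141.

Farrell, M. H. (2015). Robust inference on average treatment effects with possibly more covariates than observations. *Journal of Econometrics* **189**, 1–23.

Freund, Y. and Schapire, R. E. (1999). Adaptive game playing using multiplicative weights. *Games and Economic Behavior* **29**, 79–103.

Gu, Y. (2026). Optimal use of a black-box learner in semiparametric estimation. arXiv:2607.21541.

Gu, Y., Yin, Q., Cai, T., and Fan, J. (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.

Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. *Econometrica* **66**, 315–331.

Hébert-Johnson, Ú., Kim, M. P., Reingold, O., and Rothblum, G. N. (2018). Multicalibration: calibration for the (computationally-identifiable) masses. *ICML*.

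Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *JASA* **58**, 13–30.

Kalai, A. and Vempala, S. (2005). Efficient algorithms for online decision problems. *Journal of Computer and System Sciences* **71**, 291–307.

Kim, M. P., Kern, C., Goldwasser, S., Kreuter, F., and Reingold, O. (2022). Universal adaptability: target-independent inference that competes with propensity scoring. *PNAS* **119**.

Leeb, H. and Pötscher, B. M. (2005). Model selection and inference: facts and fiction. *Econometric Theory* **21**, 21–59.

Okoroafor, P., Kleinberg, R., and Kim, M. P. (2025). Near-optimal algorithms for omniprediction. arXiv:2501.17205.

Ren, Z., Sun, T., Zhang, C.-H., and Zhou, H. H. (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. *Annals of Statistics* **43**, 991–1026.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Statistics in Medicine* **16**, 285–319.

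Schneeweiss, S., et al. (2009). High-dimensional propensity score adjustment in studies of treatment effects using health care claims data. *Epidemiology* **20**, 512–522.

Shortreed, S. M. and Ertefaie, A. (2017). Outcome-adaptive lasso: variable selection for causal inference. *Biometrics* **73**, 1111–1122.

Smucler, E., Rotnitzky, A., and Robins, J. M. (2019). A unifying approach for doubly-robust $\ell_1$ regularized estimation of causal contrasts. arXiv:1904.03737.

Tan, Z. (2020). Model-assisted inference for treatment effects using regularized calibrated estimation with high-dimensional data. *Annals of Statistics* **48**, 811–837.

Trevisan, L., Tulsiani, M., and Vadhan, S. (2009). Regularity, boosting, and efficiently simulating every high-entropy distribution. *IEEE Conference on Computational Complexity*.

Wang, Y. and Shah, R. D. (2024). Debiased inverse propensity score weighting for estimation of average treatment effects with high-dimensional confounders. *Annals of Statistics* **52**, 1978–2003.

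Wüthrich, K. and Zhu, Y. (2023). Omitted variable bias of Lasso-based inference methods: a finite sample analysis. *Review of Economics and Statistics* **105**, 982–997.

Xu, A. and Raginsky, M. (2017). Information-theoretic analysis of generalization capability of learning algorithms. *NeurIPS*.

Zinkevich, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. *ICML*.

## Web Appendix A: Regularity Conditions

**Links.** Let $\gamma_\mu$ be $g_\mu$ truncated to $[0,1]$. With $u_0=\operatorname{logit}\kappa$, let
$$\gamma_\pi(u)=c_0(1+e^{-u})\quad(u\ge u_0),\qquad \gamma_\pi(u)=\tfrac12+\tfrac{1-\kappa}{2}(1-e^{u-u_0})\quad(u<u_0).$$
Each $\gamma_w$ is 1-Lipschitz with values in $J_w$. The derivatives of $\gamma_\pi$ and of the logistic $\gamma_\mu$ are also 1-Lipschitz. Under $\mathcal M_w$ we have $\nu_w(x)=\gamma_w(\vartheta_w^{\sf T}x^+)$, where $\vartheta_\mu=(\beta_{t0},\beta_t)$ and $\vartheta_\pi=(2t-1)(\alpha_0,\alpha)$.

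**Discretization.** Let $\mathcal F_w$ consist of the functions $\gamma_w(\vartheta^{\sf T}x^+)$ with at most $s$ nonzero slopes and with coefficients in $[-p,p]$ on a grid of mesh $1/\{n(s+1)\}$. This class is correct under $\mathcal M_w$. Its size is at most $p^s\{3pn(s+1)\}^{s+1}$, so (2) allows $D\le Cs\log p$.

**Condition (L)**, used only for Version II. The estimates $\widehat\vartheta_w$ are computed from the first part of the training sample and have at most $s$ nonzero slopes. There is a known $C_0\ge1$ such that, under $\mathcal M_w$, with probability at least $1-C_0/n$,
$$\|\widehat\vartheta_w-\vartheta_w\|_1\le C_0s\sqrt{\log p/n},\qquad P\{(\widehat\vartheta_w-\vartheta_w)^{\sf T}X^+\}^2\le C_0s\log p/n.$$
These are the standard rates for penalized logistic regression under restricted and sparse eigenvalue conditions (Bühlmann and van de Geer, 2011, Chapter 6), after keeping the $s$ largest slopes. No rate is required for a wrong model.

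## Web Appendix B: Derivations of Theorems 1–4

### Supporting Lemmas

We use Bernstein's inequality in the following form. If $|\zeta|\le2$, then for either part of the training sample, with probability at least $1-2e^{-x}$,
$$|(\mathbb P_j-P)\zeta|\le(2xP\zeta^2/n_1)^{1/2}+3x/n_1. \tag{B1}$$
We may assume $\sigma\le1$, since otherwise Theorem 2 is trivial. In Version II, model $w$ being correct means $P\in\mathcal M_w$.

**Lemma 1.** *For suitable constants $K_1,K_2,K_3$, the following hold for both $w$ with probability at least $1-C/n$.*

*(D1) Every $h\in\mathcal H_w$ has $|h|\le1$ and $Ph^2\le\sigma^2$. Also $\log|\mathcal H_w|+\log n\le n_1\sigma^2$.*

*(D2) If model $w$ is correct, then $\nu_w-\widehat f_w=e+r$, where $e\in\Lambda\,\mathrm{conv}(\mathcal H_w)$, $Pe^2\le\Lambda\sigma^2$ and $P|r|\le\Lambda\sigma^2$.*

*Proof.* Consider Version I. For $f,f'\in\mathcal F_w$ put $h=f-f'$. Apply (B1) with $x=3D$ to $\zeta=h^2$ and to the loss difference $\zeta=h\{I(f+f')-2R_w\}$. Both satisfy $P\zeta^2\le4Ph^2$. With probability at least $1-C/n$, simultaneously for all pairs,
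$$|(\mathbb P_1-P)\zeta|\le\tfrac\kappa4Ph^2+CD/n.$$
Suppose $f^*\in\mathcal F_w$ is within $1/n$ of $\nu_w$, and put $e=f^*-\widehat f_w$. By (4), the population loss of $\widehat f_w$ minus that of $f^*$ is
$$\|\widehat f_w-\nu_w\|^2-\|f^*-\nu_w\|^2\ge\tfrac\kappa2Pe^2-2n^{-2}.$$
The empirical difference is nonpositive. Hence $Pe^2\le CD/n$, and then $\mathbb P_1e^2\le K_1D/n$ for a suitable $K_1$. So $e\in\mathcal H_w$. Whether or not the model is correct, every $h\in\mathcal H_w$ satisfies $Ph^2\le\frac43(K_1+C)D/n$. Taking $K_2$ large gives (D1), and gives (D2) with $r=\nu_w-f^*$.

In Version II, $|h|\le\sigma$, and (D1) follows from (2) for large $K_3\ge1$. Take $e(x)=\gamma_w'(\widehat\vartheta_w^{\sf T}x^+)(\vartheta_w-\widehat\vartheta_w)^{\sf T}x^+$. The Taylor remainder satisfies $|r|\le\frac12\{(\vartheta_w-\widehat\vartheta_w)^{\sf T}x^+\}^2$, so (D2) follows from Condition (L). ∎

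Since $|\nu_w-\widehat f_w|\le1$, we have $(\nu_w-\widehat f_w)^2\le\frac12(\nu_w-\widehat f_w)^2+\frac12e^2+|r|$. Thus (D2) implies
$$P(\nu_w-\widehat f_w)^2\le3\Lambda\sigma^2. \tag{B2}$$

The next lemma is the core of the upper bound. Its first term involves only the number of updates, and not the size of the dictionary. The treatment of look-ahead resembles generalization bounds for Gibbs algorithms (Xu and Raginsky, 2017).

**Lemma 2.** *Condition on the first part of the training sample, and suppose $\mathcal H=\mathcal H_{w'}$ satisfies (D1). Run Step 3 regardless of the result of Step 2, and let $\bar f=m^{-1}\sum_l f_l$. Then*
$$E\max_{h\in\mathcal H}\langle h,\nu_w-\bar f\rangle\le\sigma m^{-1/2}+18\sigma^2.$$

*Proof.* Let $\mathcal G_{l-1}$ be generated by the blocks and draws before round $l$. Put $u_l(h)=\langle h,\nu_w-f_l\rangle$ and $\xi_l=\widehat U_l-qu_l$. Write $Q_lg$ for the mean of $g(h)$ under $Q_l$, and let $Q_0$ be uniform.

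By (4), given $\mathcal G_{l-1}$, $\xi_l(h)$ is a sum of $q$ independent centered terms. Each is bounded by 2 and has variance at most $\sigma^2$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
$$E\{e^{\lambda\xi_l(h)}\mid\mathcal G_{l-1}\}\le e^{\lambda^2q\sigma^2},\qquad|\lambda|\le\tfrac12. \tag{B3}$$

(i) Truncation to $J_w$ does not increase the distance to $\nu_w$. Hence
$$\|f_{l+1}-\nu_w\|^2\le\|f_l-\nu_w\|^2-\frac{2u_l(h_l)}{\sigma\sqrt m}+\frac1m.$$
Summing and using $\|f_1-\nu_w\|\le1$ gives $\sum_lu_l(h_l)\le\sigma\sqrt m$. Therefore $E\sum_lQ_lu_l\le\sigma\sqrt m$.

(ii) Let $W_l=Q_0\exp(\frac14\sum_{j\le l}\widehat U_j)$. By Jensen's inequality, $W_{l-1}/W_l=Q_le^{-\widehat U_l/4}\ge e^{-Q_l\widehat U_l/4}$. Telescoping gives
$$\max_h\sum_l\widehat U_l(h)\le4\log|\mathcal H|+\sum_lQ_l\widehat U_l.$$

(iii) The distribution $Q_l^0\propto Q_{l-1}e^{qu_l/4}$ is $\mathcal G_{l-1}$-measurable. The function $F(\lambda)=\log Q_l^0e^{\lambda\xi_l}$ is convex, and $F'(1/4)=Q_l\xi_l$. Jensen's inequality gives $EF(1/4)\ge0$ and, with (B3), $EF(1/2)\le q\sigma^2/4$. Hence
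$$E\,Q_l\xi_l\le4E\{F(1/2)-F(1/4)\}\le q\sigma^2.$$

(iv) Iterating (B3) with $\lambda=-1/4$, and bounding a maximum of exponentials by their sum,
$$E\max_h\Big\{-\sum_l\xi_l(h)\Big\}\le4\log|\mathcal H|+mq\sigma^2/4.$$

Now $mq\langle h,\nu_w-\bar f\rangle=\sum_l\widehat U_l(h)-\sum_l\xi_l(h)$ and $Q_l\widehat U_l=qQ_lu_l+Q_l\xi_l$. Combining (i)–(iv) bounds the expected maximum by
$$\sigma m^{-1/2}+\frac{8\log|\mathcal H|}{mq}+\frac54\sigma^2.$$
The lemma follows from $mq\ge n_1/2$ and (D1). ∎

For the lower bounds, assume (3) and set
$$\tau=\frac\eta{32}\sqrt{\frac{\log p}n},\qquad B_A=\sum_{j\in A}X_j,\qquad Y'=2Y-1,\qquad T'=2T-1.$$
Then $s\tau\le1/4$ and $s^2\le p^{1-\eta}$.

**Lemma 3.** *Let $A$ be a uniformly random subset, of a fixed size between 1 and $s$, of a given set of at least $p-1$ covariates. Suppose the laws $P_A$ satisfy $|\log(dP_A/dP_{A\setminus\{j\}})|\le4\tau$ for $j\in A$. If the training sample is drawn from $P_A$, then every selection rule with budget $k$ has $\Pr(A\cap\widehat S\ne\emptyset)\le1/8$.*

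*Proof.* Let $W$ be the log likelihood ratio of $P_A^n$ to $P_{A\setminus\{j\}}^n$. Under $P_A^n$ its mean is at most $n(e^{4\tau}-1)^2\le64n\tau^2\le\frac\eta4\log p$. Hoeffding's inequality gives $P_A^n(W>\frac\eta2\log p)\le p^{-2}$. Therefore
$$P_A^n(j\in\widehat S)\le p^{\eta/2}P^n_{A\setminus\{j\}}(j\in\widehat S)+p^{-2}.$$
Take $j$ uniform in $A$. Given $A\setminus\{j\}$, it is uniform over at least $p/2$ indices, so the probability on the right averages to at most $2k/p$. A union bound gives $2skp^{\eta/2-1}+sp^{-2}\le2p^{-\eta/2}+p^{-1}\le1/8$. ∎

We now introduce a latent $U\in\{-1,1\}$, take $Y$ binary, and write $V=(Y,T,U)$. Call $P_0$ a *proxy law* if $|E_0(U\mid Y,T)|<1$ and, given $V$, the $X_j$ are independent signs with mean $\rho U$. We always have $0\le\rho\le1/2$ and $k\rho^2\le1$. Bayes' rule gives
$$E_0(U\mid Y,T,X_S)=\tanh\{\operatorname{artanh}E_0(U\mid Y,T)+B_S\operatorname{artanh}\rho\}.$$
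For $|S|\le k$ we have $E_0(B_S^2\mid V)\le2k$, and $\operatorname{artanh}\rho\le2\rho$. Hence
$$E_0\big[\{E_0(U\mid Y,T,X_S)-E_0(U\mid Y,T)\}^2\mid Y,T\big]\le8k\rho^2. \tag{B4}$$
Define
$$\rho_N=\tfrac1{30}\min\{k^{-1/2},\ (s\tau\sqrt n)^{-1},\ (s\tau)^{-1/2}(Nk)^{-1/4}\}.$$

**Lemma 4.** *Let $P_0$ be a proxy law with $\rho\le\rho_N$. For $|A|\le s$ let $P_A$ be a law with $dP_A/dP_0=L_A=L(V,\tau B_A)$, where $L(v,\cdot)$ and its logarithm are 4-Lipschitz on $[-\frac14,\frac14]$. For $|A|=s$ put $\ell(V)=E_0(L_A\mid V)$, and suppose*
$$E_0(\ell\mid Y,T)=1,\qquad|\ell-1|\le3s\tau\rho.$$
*If $\Delta=0$ under $P_0$ and $\Delta=\Delta_1$ under every $P_A$ with $|A|=s$, then every two-phase procedure has risk at least $|\Delta_1|/4$ under one of these laws.*

*Proof.* Let $A,A'$ be independent uniform subsets of size $s$.

*Pilot sample.* We may reveal $U$, since this can only increase total variation distance. Given $(V,X_{A\cap A'})$, the variables $L_A$ and $L_{A'}$ are independent under $P_0$ with the same conditional mean. Changing one coordinate of $X_{A\cap A'}$ changes that mean by at most $8\tau$. The Efron–Stein inequality gives
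$$E_0(L_AL_{A'})\le E_0\ell^2+16\tau^2|A\cap A'|\le1+9(s\tau\rho)^2+16\tau^2|A\cap A'|.$$
The moment generating function of $|A\cap A'|$ is at most that of a binomial$(s,s/p)$ variable (Hoeffding, 1963, Theorem 4). So the chi-squared divergence of the mixture of the $P_A^n$ from $P_0^n$ satisfies
$$1+\chi^2\le\exp\{9n(s\tau\rho)^2+s^2p^{-1}e^{16n\tau^2}\}\le\exp(0.01+p^{-\eta/2}).$$
Their total variation distance is therefore at most $1/8$.

*Main sample.* Suppose $|S|\le k$ and $A\cap S=\emptyset$. Under $P_0$, $X_A$ and $X_S$ are independent given $V$. So the likelihood ratio of $(Y,T,X_S)$ is $E_0(\ell\mid Y,T,X_S)$. Because $U$ is binary and $E_0(\ell\mid Y,T)=1$,
$$\ell-1=g(Y,T)\{U-E_0(U\mid Y,T)\},\qquad|g|\le3s\tau\rho.$$
By (B4), one observation has chi-squared divergence at most $72s^2\tau^2k\rho^4\le72/(30^4N)$. The $N$ observations have total variation distance at most $1/8$.

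*Both samples.* Under the mixture, replace the main sample by one drawn from $P_0$. By Lemma 3 and the preceding paragraph, this changes the joint law by at most $1/8+1/8$ in total variation. Replacing the pilot sample as well changes it by at most $1/8$ more. The two experiments are thus within distance $1/2$, and
$$E_0|\widehat\Delta|+E_{\rm mixture}|\widehat\Delta-\Delta_1|\ge|\Delta_1|/2. \qquad∎$$

### Main Results

**Proof of Theorem 2.** Fix an arm and a correct model $w$. Condition on a first part for which Lemma 1 holds. The bias is bounded and $1/n\le\sigma^2$, so events of probability $C/n$ may be discarded.

We first show that $\widehat f_w$ is retained. For any $e'\in\Lambda\,\mathrm{conv}(\mathcal H_{w'})$, completing the square gives
$$\mathbb P_2\{2e'(R_w-I\widehat f_w)-Ie'^2\}\le2\Lambda\max_{h\in\mathcal H_{w'}}\mathbb P_2\{h(R_w-I\nu_w)\}+\mathbb P_2(\nu_w-\widehat f_w)^2.$$
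Apply (B1) with $x=n_1\sigma^2$, using (D1) and (B2). With probability at least $1-4/n$, the maximum is at most $5\sigma^2$ and the last term is at most $9\Lambda\sigma^2$. Hence $\Gamma_w\le19\Lambda\sigma^2$, and $\widetilde f_w=\widehat f_w$.

On this event, (5) and (D2) bound the bias for the arm by
$$c_0^{-1}\big\{|\langle e,\nu_{w'}-\widetilde f_{w'}\rangle|+\Lambda\sigma^2\big\}.$$
If $\widehat f_{w'}$ is boosted, the inner product is at most $\Lambda\max_{h\in\mathcal H_w}\langle h,\nu_{w'}-\bar f\rangle$ in absolute value. This maximum is nonnegative, and Lemma 2 bounds its unconditional expectation.

If $\widehat f_{w'}$ is retained, use $\pm e$ in the definition of $\Gamma_{w'}$ to get
$$2|\mathbb P_2\{e(R_{w'}-I\widehat f_{w'})\}|\le20\Lambda\sigma^2+\mathbb P_2e^2.$$
By (B1) applied to all $h\in\mathcal H_w$, the empirical mean on the left is within $5\Lambda\sigma^2$ of $\langle e,\nu_{w'}-\widehat f_{w'}\rangle$, outside an event of probability $2/n$. Also $E\,\mathbb P_2e^2\le\Lambda\sigma^2$.

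Adding the two cases and the two arms,
$$E|P\widehat\phi-\Delta|\le C\Lambda(\sigma m^{-1/2}+\sigma^2).$$
If $m=n_1$, then $\sigma m^{-1/2}\le\sigma^2$. Otherwise $m\ge k/(8s)$ in Version I and $m\ge k/8$ in Version II. Substituting $\sigma$ and $\Lambda$ gives both bounds. In Version II, $\Gamma_w$ is the value of a convex quadratic program. The argument is unchanged, apart from constants, if it is computed to accuracy $\Lambda\sigma^2$. ∎

**Proof of Theorem 3.** The upper bound follows from Theorem 2(a) and $|\widehat\phi|\le M$.

For the lower bound, let $G(u)=\tanh u$ if $g_\mu$ is logistic, and $G(u)=u$ if it is the identity. On $[-\frac12,\frac12]$ both functions are odd, bounded by $\frac12$, and have derivative in $[\frac34,1]$. We use three constructions, with $|\theta|\le s\tau$ in each. Every PS below lies in $[\frac14,\frac34]$, every null law has $\Delta=0$, and the Lipschitz conditions of Lemma 4 follow by differentiating $L$.

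In the first two constructions we use the following fact. The sum $B_A$ given $U=1$ can be coupled with $B_A$ given $U=-1$ so that it is larger by twice a binomial$(s,\rho)$ variable. Hence for $|\theta|\le s\tau$,
$$\tfrac12\big[E\{G(\theta+\tau B_A)\mid U=1\}-E\{G(\theta+\tau B_A)\mid U=-1\}\big]\in[\tfrac34s\tau\rho,\ s\tau\rho]. \tag{B5}$$

*Construction 1: sparse outcome model.* Take $\rho=\rho_N$. Under $P_0$, let $U$ be uniform, let $E_0(T'\mid U)=U/2$, and let $Y'$ be an independent fair sign. Put
$$L(V,z)=1+Y'G(\theta T'+z).$$
Then $\mu_t(x)=\{1+G(\theta(2t-1)+\tau\sum_{j\in A}x_j)\}/2$, so all these laws lie in $\mathcal M_\mu$. Let $\psi(t',u)=E\{G(\theta t'+\tau B_A)\mid U=u\}$. Then $\psi(-t',-u)=-\psi(t',u)$ and $\ell=1+Y'\psi(T',U)$.

By the intermediate value theorem, choose $\theta\in[-s\tau,s\tau]$ with $\frac34\psi(1,1)+\frac14\psi(1,-1)=0$. This gives $E_0(\ell\mid Y,T)=1$. With $d$ the quantity in (B5), we get $\psi(1,1)=d/2$ and $\psi(1,-1)=-3d/2$. Thus $|\ell-1|\le3d/2$ and $\Delta_1=E\psi(1,U)=-d/2$.

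*Construction 2: sparse PS model.* Take $\rho=\rho_N$. Under $P_0$, let $U$ be uniform, let $E_0(Y'\mid U)=U/2$, and let $T'$ be an independent fair sign. Let $d=E\{\tanh(\tau B_A)\mid U=1\}$, which lies in the interval in (B5). Put $\theta=-d/2$ and
$$L(V,z)=(1+T'\tanh z)\,\frac{1+Y'(U/2+\theta T')}{1+Y'U/2}.$$
The PS is $\operatorname{expit}(2\tau B_A)$, so all these laws lie in $\mathcal M_\pi$. Since $T$ and $U$ are independent given $X$, we have $\Delta_1=\theta=-d/2$. Also
$$\ell=(1+dT'U)\{1+\theta Y'T'/(1+Y'U/2)\},\qquad\text{so}\qquad|\ell-1|\le3d.$$
Under $P_A$ we have $ET'=EY'=0$ and $E(Y'T')=d/2+\theta=0$. Hence $(Y,T)$ has its null law, which means $E_0(\ell\mid Y,T)=1$.

In both constructions, Lemma 4 gives a risk of at least
$$c\,s\tau\rho_N\ge c\min\{b_k,\ n^{-1/2},\ b_k^{1/2}N^{-1/4}\}.$$

*Construction 3: both models sparse.* This adapts the mixtures of Ren et al. (2015) and Cai and Guo (2017). Take $\rho=0$, let all variables be independent fair signs under $P_0$, and put
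$$L(V,z)=(1+T'\tanh z)\{1+Y'G(\theta T'+z)\}.$$
These laws lie in $\mathcal M_\mu\cap\mathcal M_\pi$. With $z=\tau B_A$, choose $\theta\in[-s\tau,s\tau]$ so that $E_0\{(1+\tanh z)G(\theta+z)\}=0$. Symmetry of $z$ then gives $\ell\equiv1$. Moreover,
$$\Delta_1=E_0G(\theta+z)=-\operatorname{cov}_0\{\tanh z,G(\theta+z)\}\le-\tfrac9{16}s\tau^2.$$
Lemma 4 gives a risk of at least $c\,s\log p/n$. This completes the lower bound.

Finally let $N/n\to\infty$. The two stated conditions say that $\sqrt Nb_k$ and $\sqrt N s\log p/n$ are bounded, so they suffice by the upper bound. Conversely, the lower bound for $\sqrt N\,\mathcal R(\mathcal P)$ is a multiple of
$$\min\{(N/n)^{1/2},\ \sqrt Nb_k,\ (\sqrt Nb_k)^{1/2}\}+\sqrt Ns\log p/n,$$
which is unbounded if either condition fails. ∎

**Proof of Theorem 1.** Theorem 2(a) gives the upper bound $C(b_k+s\log p/n)$. For the other branch, run Version I on half of the training sample with budget $sn$, and average its score over the other half. Return this number as a constant score, with $\widehat S=\emptyset$. Its residual bias is at most $C(n^{-1/2}+s\log p/n)$ in expectation.

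For the lower bound, let a rule have worst-case expected absolute bias $B$. Averaging its score gives a two-phase procedure, so $B+MN^{-1/2}\ge\mathcal R(\mathcal P)$ for every $N$. Letting $N\to\infty$ in Theorem 3 gives $B\ge c\,s\log p/n$. Next let $r=\min(n^{-1/2},b_k)$ and $N=\lceil(\epsilon r)^{-2}\rceil$, with $0<\epsilon\le1$. Then $b_k^{1/2}N^{-1/4}\ge\sqrt\epsilon\,r/2$, so
$$B\ge(c\sqrt\epsilon/2-M\epsilon)\,r.$$
A small fixed $\epsilon$ gives $B\ge cr$. ∎

**Proof of Theorem 4(b).** Use Construction 1 with $\theta=0$ and $\rho=1/(12M^2\sqrt k)$. Then $\Delta=0$. If $A\cap S=\emptyset$, then
$$E_A(Y'\mid T,X_S)=d\,E_0(U\mid T,X_S),\qquad d\ge\tfrac34s\tau\rho.$$
The law of $(T,U,X)$ is the same under $P_A$ and $P_0$, and $E_0(U\mid T)=T'/2$. By (B4), every weighted mean of $E_0(U\mid T,X_S)$ within an arm, with weights in $[1/M,M]$, differs from $T'/2$ by at most $M^2\sqrt{8k}\,\rho\le1/4$. Hence $\Delta(a)\ge d/4\ge cb_k$ for all such weights. By Lemma 3, some $A$ has $P_A^n(A\cap\widehat S=\emptyset)\ge7/8$. ∎

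**Proof of Theorem 4(a).** For the upper bound, let $\widehat S$ contain the covariates of the four initial fits of Version I. Fix an arm. The orthogonal projections of $\nu_\mu$ and $\nu_\pi$ onto functions of $X_{\widehat S}$, in the inner product $\langle\cdot,\cdot\rangle$, are $E(Y\mid T=t,X_{\widehat S})$ and $c_0/P(T=t\mid X_{\widehat S})$. Apply (5) to these projections. The error for the arm is at most $c_0^{-1}\|\nu_\mu-\widehat f_\mu\|\,\|\nu_\pi-\widehat f_\pi\|$. One factor is at most 1, and (B2) bounds the other by $C(s\log p/n)^{1/2}$ with probability at least $1-C/n$.

For the lower bound, we hide structure in the PS by random perturbations, as in Robins and Ritov (1997). Let $X_1$ be uniform on $K$ equally spaced points from $-1$ to $1$. Let the other covariates be independent fair signs, and let $A$ be a uniform subset of $\{2,\dots,p\}$ of size $s-1$. Independently at each grid point $x$, let $(\zeta_1(x),\zeta_2(x))$ equal $(1,1)$, $(-1,1)$ or $(0,-1)$ with probabilities $\frac14,\frac14,\frac12$. Both coordinates have mean zero. Define
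$$E(Y'\mid X,T)=G(X_1/4+\tau B_A),\qquad E(T'\mid X)=\{X_1+\zeta_1(X_1)+\zeta_2(X_1)\operatorname{sgn}B_A\}/6.$$
Every such law lies in $\mathcal M_\mu$ and has $\Delta=0$.

The training values of $X_1$ are distinct with probability at least $1-n^2/K$. On that event, averaging over $\zeta$ gives the likelihood of an independent sample with $E(T'\mid X)=X_1/6$. Lemma 3 applies to these averaged laws. Hence $\Pr(A\cap\widehat S\ne\emptyset)\le1/8+n^2/K$.

Now suppose $A\cap S=\emptyset$. We have $\Delta_S=E\{\operatorname{cov}(Y',T'\mid X_S)/\operatorname{var}(T'\mid X_S)\}$. Given $\zeta$, this takes one of two values, according to whether $1\in S$.

If $1\in S$, put $\varphi(u)=(1-u^2/36)^{-1}$ and $\chi(x)=E\{G(x/4+\tau B_A)\operatorname{sgn}B_A\}$. Then
$$\Delta_S=\frac1{6K}\sum_x\zeta_2(x)\,\varphi\{x+\zeta_1(x)\}\,\chi(x).$$
Here $\chi(x)\ge\frac34\tau E|B_A|\ge\frac34\tau\{(s-1)/3\}^{1/2}$. Since $\varphi''\ge1/18$,
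$$E_\zeta[\zeta_2(x)\varphi\{x+\zeta_1(x)\}]=\tfrac14\{\varphi(x+1)+\varphi(x-1)-2\varphi(x)\}\ge\tfrac1{72}.$$
So $E_\zeta\Delta_S\ge c\tau\sqrt s$.

If $1\notin S$, then $\Delta_S=E(Y'T')/\operatorname{var}(T')$, because $EY'=0$. The denominator is at most 1. The numerator has $\zeta$-mean $E\{X_1G(X_1/4+\tau B_A)\}/6\ge1/96$.

The sum in the first case and the numerator in the second are averages of $K$ independent bounded terms. As $K\to\infty$, both exceed half of their means with probability tending to one. For large $K$ we therefore have $\Delta_{\widehat S}\ge c\tau\sqrt s$ with probability at least $3/4$ under the mixture. Some $(A,\zeta)$ then has $E|\Delta_{\widehat S}-\Delta|\ge c(s\log p/n)^{1/2}$. ∎

**Proof of Corollary 1.** Given the training stage, the scores are independent, identically distributed and bounded by $M$. The weights are at least 1, so their variance is at least $E\{\operatorname{var}(Y\mid X,T)\}$. The Berry–Esseen theorem and Chebyshev's inequality give a uniform normal limit for $\sqrt N(\widehat\Delta-P\widehat\phi)/\widehat v$. By Theorem 2, $\sqrt N(P\widehat\phi-\Delta)\to0$ in probability uniformly.

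On $\mathcal M_\mu\cap\mathcal M_\pi$, the proof of Theorem 2 shows that all four initial fits are retained with probability at least $1-C/n$. Then $|\widehat S|\le4s$. Let $\phi$ be the augmented IPW score with the true nuisance functions. By (B2), $P(\widehat\phi-\phi)^2=O_p(s\log p/n)=o_p(1)$. A conditional application of Chebyshev's inequality yields
$$\sqrt N(\widehat\Delta-\Delta)=N^{-1/2}\sum_{i=1}^N\{\phi(Z_i)-\Delta\}+o_p(1),$$
and $\phi-\Delta$ is the efficient influence function. ∎
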